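\documentclass[pra,aps,a4paper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}


\newcommand\A{\mathcal{A}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}

\title{Rare fluctuations in two split one-dimensional Bose-Einstein condensates and the exponent 5/11 of the interwell coherence decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence between two perfectly split one-dimensional condensates is commonly held to decay as $\exp[-(t/t_0)^{2/3}]$ at long times. This law follows from the nonlinear broadening of phonons and from a Gaussian approximation for the relative phase. We describe the phonons by the Kardar-Parisi-Zhang fixed point of nonlinear fluctuating hydrodynamics and drop the Gaussian approximation. Within this description we prove that the coherence decreases monotonically and lies between $\exp[-C(t/\tau)^{5/11}]$ and $\exp[-\gamma(t/\tau)^{5/11}]$ for all $t\ge\tau$, where $C$ and $\gamma$ are positive numbers and $\tau$ is of the order of $t_0$. The exponent $2/3$ thus governs only the initial decay. The slower final decay is sustained by rare thermal fluctuations that focus on the point of observation.
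\end{abstract}

\maketitle

Ultracold bosons in tight waveguides make it possible to watch an isolated many-body system lose the memory of its initial state. A single one-dimensional (1D) quasicondensate is split lengthwise into a left (L) and a right (R) copy with nearly identical fluctuations. The copies evolve without any coupling, and their interference pattern records how far their phases $\phi_L$ and $\phi_R$ have drifted apart \cite{Hof,Gring}.

The coherence factor measured in Ref.~\cite{Hof} was fitted by
\begin{equation}
\Psi(t)\equiv\left\langle e^{i[\phi_L(x,t)-\phi_R(x,t)]}\right\rangle\propto\exp[-(t/t_0)^\alpha]
\label{law}
\end{equation}
with $\alpha\approx2/3$. Burkov, Lukin and Demler \cite{BLD} had predicted $\alpha=2/3$ as the long-time law. Mazets and Schmiedmayer \cite{MS} obtained the same exponent from the random nonlinear frequency shifts of phonons, with the different time scale $t_0\approx3.2\,\bar n^2/(mT^2)$. Here $\bar n$ is the mean density, $m$ the atomic mass, $T$ the temperature, and $\hbar=k_B=1$. Classical-field simulations supported the latter scaling \cite{Stim}, and a kinetic theory for more general initial states was developed in Ref.~\cite{Huber}.

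These analytic treatments share two ingredients. One is a phonon relaxation rate $\propto|k|^{3/2}$ \cite{Andreev}. It is now understood as a signature of the Kardar-Parisi-Zhang (KPZ) universality class \cite{KPZ,KL,Spohn,KHS,Alilou}. The other is the Gaussian formula
\begin{equation}
\Psi\approx\exp\left[-\tfrac12\langle(\phi_L-\phi_R)^2\rangle\right].
\label{gauss}
\end{equation}
KPZ fluctuations are not Gaussian, however, so Eq.~(\ref{gauss}) is uncontrolled once the phase variance exceeds unity. This difficulty has been discussed for driven condensates \cite{Amelio}. To our knowledge, the long-time exponent for a split gas has not been determined without Eq.~(\ref{gauss}).

Here we determine it and find $\alpha=5/11$. As in Ref.~\cite{MS}, we keep only classical long-wavelength fluctuations and neglect the initial difference between the wells. We take the KPZ description of the phonons as our model. Everything after its formulation is proved, apart from one paragraph of scaling estimates that is marked as such.

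We write the field in either well as $\sqrt{\bar n(1+\rho)}\,e^{i\phi}$. At long wavelengths, in the frame rotating with the chemical potential,
\begin{equation}
\partial_t\rho+\frac1m\partial_x[(1+\rho)\partial_x\phi]=0,\qquad
\partial_t\phi+\frac{(\partial_x\phi)^2}{2m}+mc^2\rho=0,
\end{equation}
where $c$ is the speed of sound. We separate the two directions of propagation by $\phi=h_++h_-$ and $mc\rho=\partial_x(h_+-h_-)$. The harmonic energy density is $(\bar n/m)[(\partial_xh_+)^2+(\partial_xh_-)^2]$. In equilibrium $h_\pm$ are therefore independent Brownian motions in $x$, with variance $mT/(2\bar n)$ per unit length. The nonlinear term in the equation for $h_\pm$ is $[3(\partial_xh_\pm)^2+2\partial_xh_+\partial_xh_--(\partial_xh_\mp)^2]/(4m)$. Nonlinear fluctuating hydrodynamics \cite{KL,Spohn,KHS} keeps the first, resonant, term and represents the short-wavelength modes by damping and noise:
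\begin{equation}
\partial_th_\pm^j\pm c\,\partial_xh_\pm^j+\frac3{4m}(\partial_xh_\pm^j)^2
=\nu\,\partial_x^2h_\pm^j+\sqrt{\frac{\nu mT}{\bar n}}\;\xi_\pm^j,\qquad j=L,R.
\label{kpz}
\end{equation}
The resonant term is the shift of the phonon velocity by density and flow fluctuations that underlies Ref.~\cite{MS}. The four unit white noises $\xi^j_\pm$ are taken independent, since the wells are decoupled and their short-wavelength motion is assumed chaotic. Perfect splitting means that $h^L_\pm=h^R_\pm$ at $t=0$, this common profile being thermal at temperature $T$.

The natural units of length and time are
\begin{equation}
x_0=\frac{4\bar n}{mT},\qquad \tau=\frac{mx_0^2}{3}=\frac{16\,\bar n^2}{3mT^2}.
\label{units}
\end{equation}
The bare damping sets a crossover time of order $(m\nu)^3\tau$. No such time appears in the laws of Refs.~\cite{BLD,MS}, and we send it to zero at fixed $t/\tau$. In the comoving frame and in the units (\ref{units}), each field $-h^j_\pm$ then converges, after subtraction of a deterministic drift, to the KPZ fixed point $\mathfrak h_r(u)$ at time $r=t/\tau$ \cite{conv}.

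We need the following properties of this process \cite{MQR}. It is Markovian and commutes with the addition of constants. A two-sided Brownian motion $B$ with $\E B(u)^2=2|u|$ is invariant up to an additive constant. For a given initial profile, $\mathfrak h_r(0)$ has the law of $\sup_u[\mathfrak h_0(u)+r^{1/3}\A(r^{-2/3}u)-u^2/r]$, where $\A$ is the stationary Airy$_2$ process \cite{PS,Joh}.

The initial values $h_\pm(x\mp ct,0)$ cancel in $\phi_L-\phi_R$. Given the initial profile, the two wells are independent and identically distributed. The two directions of propagation are independent as well. Brownian scaling then gives
\begin{equation}
\Psi(t)=\Phi^2\big((t/\tau)^{1/3}\big),\qquad
\Phi(s)=\E\,|\varphi_B(s)|^2,\qquad
\varphi_B(s)=\E\left[e^{isX}\,\big|\,B\right],
\label{model}
\end{equation}
where, with $\A$ independent of $B$,
\begin{equation}
X=\sup_u\,[B(u)-u^2+\A(u)].
\label{X}
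\end{equation}
Equations (\ref{model}) and (\ref{X}) define the problem. We shall prove that
\begin{equation}
\exp(-Cs^{15/11})\le\Phi(s)\le\exp(-\gamma s^{15/11}),\qquad s\ge1.
\label{main}
\end{equation}
Throughout, $C$ and $\gamma$ are positive numerical constants that may change from line to line. Constants with a subscript are fixed.

The origin of the exponent can be seen from scaling estimates, which are not part of the proof. With probability $e^{-C\ell^3}$ the initial profile cancels the parabola in Eq.~(\ref{X}) over a length $\ell\gg1$. Physically this is a ramp of the flow velocity, present in both wells, whose characteristics meet at the point of observation at time $t$. Then $X$ is the largest of many comparable contributions, and its distribution has a steep lower edge $\exp(-\gamma\ell y^{5/2})$ at depth $y$. A steep edge has a slowly decaying Fourier transform. At frequency $s$ the transform is of order $e^{-Csy}$, with $y$ fixed by $sy\sim\ell y^{5/2}$. The best compromise is
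\begin{equation}
sy\sim\ell y^{5/2}\sim\ell^3,\qquad\text{that is,}\qquad
\ell\sim s^{5/11},\quad y\sim s^{4/11},\quad \ell^3\sim s^{15/11}.
\label{balance}
\end{equation}
The main difficulty is to show that no other initial profile does better.

We begin the proof by showing that $\Phi$ is nonincreasing for $s\ge0$. Let $G_r(f)$ be the mean of $e^{i\mathfrak h_r(0)}$ for the initial profile $f$, so that $\Phi(r^{1/3})=\E|G_r(B)|^2$. Adding a constant to $f$ does not change $|G_r(f)|$. The Markov property, Jensen's inequality and the invariance of $B$ give
\begin{equation}
\E|G_{r+r'}(B)|^2=\E\,\big|\E[G_r(\mathfrak h_{r'})\,|\,B]\big|^2\le\E|G_r(\mathfrak h_{r'})|^2=\E|G_r(B)|^2 .
\label{mono}
\end{equation}

We shall use the standard tail bounds
\begin{equation}
\Prob[\A(0)\le-y]\le Ce^{-\gamma y^3},\qquad
\Prob\Big[\max_{0\le u\le1}\A(u)\ge y\Big]\le Ce^{-\gamma y^{3/2}},\qquad y\ge0 .
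\label{tails}
\end{equation}
They hold because $\A(0)$ and $2^{2/3}\sup_u[\A(u)-u^2]$ have Tracy-Widom laws \cite{PS,Joh,CQR}. The first estimate we need extends the lower tail to many points. If the intervals $(u_j-\delta_j,u_j+\delta_j)$, $j=1,\dots,p$, are disjoint and all $\delta_j$ exceed a numerical constant, then
\begin{equation}
\Prob\left[\A(u_j)\le-\delta_j^2\ \text{for all }j\right]\le\exp\Big(-\gamma_1\sum_j\delta_j^6\Big).
\label{deep}
\end{equation}

To prove it, consider $N$ free fermions with the one-particle Hamiltonian $-\partial_y^2+y+y^2/(4N^{2/3})$. Its levels are $\epsilon_k=(k+\frac12-N)N^{-1/3}$, $k\ge0$. Let $\hat H\ge0$ be the many-body Hamiltonian, with energy counted from the ground state $\Omega$. The ground-state process in imaginary time is the stationary Dyson Brownian motion. As $N\to\infty$, its rightmost particle converges to $\A$ in finite-dimensional distributions \cite{Dyson}. Let $\Pi_j$ project on the states with no particle above $-\delta_j^2$, and order the $u_j$ increasingly. Since $u_{j+1}-u_j\ge\delta_j+\delta_{j+1}$, the probability at finite $N$ obeys
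\begin{equation}
\langle\Omega|\Pi_1e^{-(u_2-u_1)\hat H}\Pi_2\cdots\Pi_p|\Omega\rangle
\le\prod_j\big\|e^{-\delta_j\hat H}\Pi_je^{-\delta_j\hat H}\big\|
=\prod_j\big\|\Pi_je^{-2\delta_j\hat H}\Pi_j\big\| .
\label{transfer}
\end{equation}

We take one factor and drop the index $j$. Let $Q$ be the one-particle projector on the $M$ levels with $\epsilon_k\le-\delta^2/2$. Let $\theta$ be the indicator of $y\le-\delta^2$, and put $\kappa=e^{-\delta^3}$. Each hole among these $M$ levels costs at least $\delta^2/2$. Comparing eigenvalues in the occupation basis, we get
\[
e^{-2\delta\hat H}\le\kappa^M\,\Gamma\big(1+(\kappa^{-1}-1)Q\big),
\]
where $\Gamma(a)$ applies the operator $a$ to every particle. We have $\Pi=\Gamma(\theta)$. For $a\ge0$, the fermionic norm of $\Gamma(a)$ is at most the product of the eigenvalues of $a$ that exceed 1. Hence
\begin{equation}
\big\|\Pi e^{-2\delta\hat H}\Pi\big\|\le\kappa^M\det[1+(\kappa^{-1}-1)Q\theta Q]
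=\det[1-(1-\kappa)Q(1-\theta)Q]=\E\,\kappa^{\mathcal N}.
\label{count}
\end{equation}
Here $\mathcal N$ is the number of particles above $-\delta^2$ in the ground state of $M$ fermions.

The positions of these fermions are eigenvalues of the Gaussian unitary ensemble, and their edge tends to $-\delta^2/2$ as $N\to\infty$. By the theorem of Ram\'\i rez, Rider and Vir\'ag \cite{RRV}, $\mathcal N$ converges in law to the number of eigenvalues below $\delta^2/2$ of the operator $-\partial_y^2+y+\sqrt2\,w(y)$ on $y>0$. Here $w$ is a unit white noise, and the boundary condition is Dirichlet.

We place $\lfloor\delta^3/72\rfloor$ disjoint intervals of length $9/\delta$ in $[0,\delta^2/8]$, and a normalized half-period of a sine on each of them. For each of these trial functions, the kinetic energy is less than $\delta^2/8$ and the linear potential contributes at most $\delta^2/8$. The noise contributions are independent Gaussian variables of variance $\delta/3$. Each exceeds $\delta^2/4$ with probability at most $e^{-3\delta^3/32}$. By the min-max principle, the number of eigenvalues below $\delta^2/2$ is at least the number of intervals where this does not happen. Thus
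\[
\lim_{N\to\infty}\E\,\kappa^{\mathcal N}\le\big(e^{-\delta^3}+e^{-3\delta^3/32}\big)^{\lfloor\delta^3/72\rfloor}\le e^{-\gamma_1\delta^6}
\]
for large $\delta$. With Eqs.~(\ref{transfer}) and (\ref{count}) this proves Eq.~(\ref{deep}).

The second estimate concerns a barrier displaced by a complex amount. Let $b\ge1$. Take consecutive blocks $I_j=(\beta_{j-1},\beta_j)$ of lengths $\delta_j\ge b$, where $j=1,\dots,p$ and $p\le e^{b^3}$. Let $U$ be a finite subset of their union, and let the function $g$ satisfy $g(u)\ge-5\delta_j^2$ for $u\in U\cap I_j$. We claim that
\[
D(z)=\Prob[\A(u)\le g(u)+z\ \text{for all }u\in U]
\]
extends to an entire function of $z$, and that for real $\eta$
\begin{equation}
\ln|D(i\eta)|\le C\sum_j\delta_j^6,\qquad|\eta|\le b^2 .
\label{complex}
\end{equation}
The constant does not depend on $U$ or $g$. The proof uses the representation of barrier probabilities by Brownian hitting operators \cite{CQR,BCR}, which we apply to each block separately.

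Put $e_\zeta(y)=\mathrm{Ai}(y+\zeta)$. For $r>0$, the operator $P_r=e^{-r(-\partial_y^2+y)}$ has the kernel
\begin{equation}
P_r(y,y')=\frac{e^{-(y-y')^2/(4r)-r(y+y')/2+r^3/12}}{\sqrt{4\pi r}}
=\int_{-\infty}^\infty d\lambda\,e^{r(\lambda+z)}e_{\lambda+z}(y)\,e_{\lambda+z}(y'),
\label{P}
\end{equation}
and $P_re_\zeta=e^{r\zeta}e_\zeta$. The second form in Eq.~(\ref{P}) is the spectral decomposition for real $z$ and holds for complex $z$ by analyticity. The extended Airy kernel formula \cite{PS,Joh} states that, on $L^2(U\times\mathbb R)$,
\begin{equation}
D(z)=\det(1-\chi K\chi),\qquad K_{uu'}=R_{u-u'}-\mathbf 1_{u<u'}P_{u'-u},
\label{det}
\end{equation}
where $\chi_u$ is the indicator of $y>g(u)$ and
\[
R_r(y,y')=\int_0^\infty d\lambda\,e^{-r(\lambda+z)}e_{\lambda+z}(y)\,e_{\lambda+z}(y').
\]
We have shifted $y$ by $z$ and conjugated the usual kernel by $e^{-zu}$.

Plancherel's theorem, applied to the Fourier integral for Ai along the line $\mathrm{Im}\,k=a>0$, gives
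\begin{equation}
\int dy\,e^{2ay}|e_\zeta(y)|^2=\frac1{\sqrt{8\pi a}}
\exp\left[\frac{2a^3}3-2a\,\mathrm{Re}\,\zeta+\frac{(\mathrm{Im}\,\zeta)^2}{2a}\right].
\label{norm}
\end{equation}
Taking $a$ large, we see that the integral for $\chi_uR_r\chi_{u'}$ converges in trace norm, locally uniformly in $z$. The operator $\chi_uP_r\chi_{u'}$ does not depend on $z$ and is trace class, because $\chi_uP_{r/2}$ is Hilbert-Schmidt. Hence $D$ is entire.

Now set $z=i\eta$ and $W(y)=\max(1,e^{-by/4})$. For $u,u'$ in the same block $I_j$, define
\[
Y_{uj}=\chi_uP_{\beta_j-u}W,\qquad Z_{ju}=WP_{u-\beta_{j-1}}\chi_u,\qquad
O_{uu'}=\mathbf 1_{u<u'}\,\chi_uP_{u'-u}\chi_{u'},
\]
and let all other entries of $Y$, $Z$ and $O$ vanish. By Eq.~(\ref{P}), $Y$ and $Z$ are Hilbert-Schmidt. With $P_0=1$, define also the $p\times p$ matrix of operators
\[
\mathcal K_{jk}=W^{-1}\left[R_{\beta_j-\beta_{k-1}}-\mathbf 1_{j<k}P_{\beta_{k-1}-\beta_j}\right]W^{-1}.
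\]
The semigroup law and the identity $P_{r'}R_rP_{r''}=R_{r-r'-r''}$ give $1-\chi K\chi=1+O-Y\mathcal KZ$. The operator $O$ is nilpotent, so $\det(1+O)=1$. Cyclicity of the determinant yields
\begin{equation}
D(i\eta)=\det(1-\mathcal V\mathcal K),\qquad
\mathcal V=Z(1+O)^{-1}Y=\bigoplus_jWV_jW .
\label{blocks}
\end{equation}
The finite expansion of $(1+O)^{-1}$ is an inclusion-exclusion sum. It identifies $V_j$ as the part of the Feynman-Kac integral for $P_{\delta_j}$ that comes from paths lying above $g$ at one or more points of $U\cap I_j$. The paths $y(u)$ are Brownian, with variance 2 per unit length, and carry the weight $\exp[-\int y(u)\,du]$.

The matrix $\mathcal K$ is bounded as follows. Equation (\ref{norm}) with $a=b/4$ gives $\|W^{-1}e_{\lambda+i\eta}\|^2\le e^{3b^3-b\lambda/2}$. For $k\le j+1$, the entry $\mathcal K_{jk}$ contains $R_r$ with $r\ge0$, and in addition the bounded term $-W^{-2}$ if $k=j+1$. For $k\ge j+2$, Eq.~(\ref{P}) turns the entry into an integral over $\lambda<0$ whose exponential factor has modulus at most $e^{b\lambda}$. In every case $\|\mathcal K_{jk}\|\le1+2e^{3b^3}/b$. Since $p\le e^{b^3}$,
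\begin{equation}
\|\mathcal K\|\le e^{6b^3}.
\label{Knorm}
\end{equation}

Next we bound the singular values $\sigma_k$ of $WVW$ for one block of length $\delta$. We put a wall at $y=-\Lambda$, with $\Lambda\ge10\delta^2$, and split the paths into those that stay above it and those that reach it.

The first group contributes the difference of two operators. One is $e^{-\delta H_\Lambda}$, where $H_\Lambda=-\partial_y^2+y$ with a Dirichlet condition at the wall. The other is the same semigroup interrupted by the projectors $1-\chi_u$. The $l$th zero of Ai has modulus at least $l^{2/3}$, so the $l$th eigenvalue of $H_\Lambda$ is at least $l^{2/3}-\Lambda$. By Horn's inequality \cite{Simon}, either operator satisfies
\[
\sigma_k\le\Big(\prod_{l\le k}\sigma_l\Big)^{1/k}\le\exp\left(\delta\Lambda-\tfrac35\delta k^{2/3}\right).
\]
The two factors $W$ increase this by at most $e^{\delta\Lambda/2}$.

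A path of the second group has a minimum $-\Lambda'\le-\Lambda$ and also rises above $-5\delta^2\ge-\Lambda/2$. Its range $\Delta$, the maximum minus the minimum, is thus at least $\Lambda'/2$. Its weight, including both factors $W$, is at most $e^{3\delta\Lambda'/2}\le e^{5\delta\Delta-\delta\Lambda}$. The last expression is invariant under vertical translations of the path. This group is therefore dominated by a convolution operator of norm $e^{-\delta\Lambda}\,\E\,e^{5\delta\Delta}\le e^{C\delta^3-\delta\Lambda}$, where we used the Gaussian tail of $\Delta/\sqrt\delta$. Adding the two groups gives
\[
\sigma_{2k-1}(WVW)\le2\exp\left(\tfrac32\delta\Lambda-\tfrac35\delta k^{2/3}\right)+\exp(C\delta^3-\delta\Lambda).
\]
The choice $\Lambda=10\delta^2+k^{2/3}/5$ leads to
\begin{equation}
\sigma_k(WVW)\le\exp(C\delta^3-\gamma\delta k^{2/3}).
\label{sing}
\end{equation}
Weyl's inequality \cite{Simon}, together with Eqs.~(\ref{blocks})--(\ref{sing}) and $b\le\delta_j$, now gives
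\[
\ln|D(i\eta)|\le\sum_j\sum_{k\ge1}\ln\left[1+\exp(C\delta_j^3-\gamma\delta_jk^{2/3})\right].
\]
For each $j$, the first $O(\delta_j^3)$ terms are at most $C\delta_j^3$ each, and the remaining ones have a bounded sum. This proves Eq.~(\ref{complex}).

The estimates (\ref{deep}) and (\ref{complex}) contain the same sixth power. This lets us control all initial profiles at once. Let $b$ exceed a numerical constant, let $b\le\ell\le b^3$, and put $S=\ell b^5$. We claim that for \emph{every} continuous function $f$,
\begin{equation}
\left|\E\exp\Big\{is\max_{0\le u\le\ell}[f(u)+\A(u)]\Big\}\right|\le3e^{-S}
\qquad\text{if}\quad s\ge C_2\,\ell b^3 .
\label{uniform}
\end{equation}
By continuity it suffices to prove this with the maximum taken over an arbitrary finite set $U\subset[0,\ell]$. We may assume $\max_Uf=0$. Let $F$ be the distribution function of that maximum. We first show that
\begin{equation}
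\ln|F(y+z)|\le C_1\left[S+\ln\frac1{F(y)}\right],\qquad y\in\mathbb R,\quad z\in\mathbb C,\quad|z|\le b^2 .
\label{growth}
\end{equation}

Fix $y$, and take a dyadic grid of intervals of lengths $b,2b,4b,\dots$ with no endpoint in $U$. Call such an interval $I$ deep if $y-f(u)\le-|I|^2$ for some $u\in U\cap I$. There are finitely many deep intervals. As blocks we use the maximal deep intervals, together with those intervals of length $b$ that meet $[0,\ell]$ and lie in no deep interval. The blocks are consecutive, and there are at most $\ell/b+2$ of them.

The parent of a block is never deep. Hence $y-f>-4|I|^2$ on $U\cap I$ for each block $I$. We may therefore apply Eq.~(\ref{complex}) to $g=y+\mathrm{Re}\,z-f$, with the result
\begin{equation}
\ln|F(y+z)|\le CS+C\sum_{\text{deep blocks}}|I|^6 .
\label{sumdeep}
\end{equation}

To bound the last sum, go through the deep blocks in order of decreasing length. Select a block $I$ if its concentric triple $3I$ is disjoint from the triples already selected. Every deep block then lies in $7I$ for some selected $I$ that is at least as long. The blocks are disjoint, so the sum in Eq.~(\ref{sumdeep}) is at most 7 times the sum over the selected blocks.

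On the event whose probability is $F(y)$, each selected $I$ contains a specified point $u$ with $\A(u)\le-|I|^2$. The intervals $(u-|I|,u+|I|)\subset3I$ are disjoint. Equation (\ref{deep}) thus gives $\gamma_1\sum_{\rm selected}|I|^6\le\ln[1/F(y)]$, which proves Eq.~(\ref{growth}).

Now choose $y_1$ and $y_2$ with $F(y_1)=1-F(y_2)=e^{-S}$. By Eq.~(\ref{tails}) and a union bound, $y_2-y_1\le CS$. For $y\ge y_1-b^2/2$, Eq.~(\ref{growth}) gives $|F|\le e^{2C_1S}$ in the disc of radius $b^2/2$ around $y$. Cauchy's estimate then reads
\[
|F^{(l)}(y)|\le e^{2C_1S}\,l!\,(2/b^2)^l .
\]
Put $k=\lceil S\rceil$. Following a standard construction \cite{Hor}, let $\vartheta$ be the indicator of $[y_1-b^2/4,\,y_2+b^2/4]$ convolved with $k$ centered uniform densities of width $b^2/(2k)$. It equals 1 on $[y_1,y_2]$, vanishes farther than $b^2/2$ from this interval, and obeys $|\vartheta^{(l)}|\le(4k/b^2)^l$ for $l\le k$. The Leibniz rule and $(l+1)!\le(2k)^l$ give $|(\vartheta F')^{(k)}|\le e^{2C_1S}(8k/b^2)^k$. After $k$ integrations by parts we obtain
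\[
\left|\int e^{isy}\,dF(y)\right|\le2e^{-S}+CS\,e^{2C_1S}\left(\frac{8k}{sb^2}\right)^k .
\]
If $s\ge C_2\ell b^3$ with $C_2=16\,e^{2C_1+2}$, the last term is at most $CSe^{-2S}\le e^{-S}$. This proves Eq.~(\ref{uniform}).

The upper bound in Eq.~(\ref{main}) follows by restricting Eq.~(\ref{X}) to $|u|\le\ell/2$. The restriction leaves $X$ unchanged if $\A(0)>-\ell^2/8$ and if both $B(u)$ and $\A(u)$ stay below $u^2/4$ for $|u|\ge\ell/2$. By Eq.~(\ref{tails}), the Gaussian tail of $B$ and a union bound over unit intervals, these conditions fail with probability at most $Ce^{-\gamma\ell^3}$. We apply Eq.~(\ref{uniform}) conditionally on $B$, using the stationarity of $\A$, with $\ell=b^{5/2}$ and $s=C_2b^{11/2}$. Then $S=\ell^3=(s/C_2)^{15/11}$, and for large $s$
\begin{equation}
\Phi(s)\le\E|\varphi_B(s)|\le3e^{-S}+Ce^{-\gamma\ell^3}\le\exp(-\gamma s^{15/11}).
\label{upper}
\end{equation}

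For the lower bound we use the focusing profiles. We redefine
\[
b=s^{2/11},\qquad S=sb^2=s^{15/11},\qquad \ell=a_0b^{5/2},
\]
where the constant $a_0$ will be chosen below and $s$ is large. Let $d(u)$ be the distance from $u$ to $[0,\ell]$. Let $B_*(u)$ equal $0$ for $u<0$, $u^2$ on $[0,\ell]$, and $\ell^2$ for $u>\ell$. We consider the event
\[
\mathcal G=\left\{|B(u)-B_*(u)|\le b^2+d(u)\ \text{for all }u\right\}.
\]
With $B_*$ replaced by zero, this event is symmetric under $B\to-B$, and its probability tends to 1 because $\sqrt\ell\ll b^2$. The Cameron-Martin formula and Jensen's inequality therefore give
\begin{equation}
\Prob(\mathcal G)\ge\tfrac12\exp\Big[-\tfrac14\int du\,B_*'(u)^2\Big]=\tfrac12e^{-a_0^3S/3}.
\label{CM}
\end{equation}

Fix $B\in\mathcal G$, and let $F_B$ be the conditional distribution function of $X$. We have $B(u)-u^2\le b^2+d(u)-d(u)^2$ everywhere, so Eq.~(\ref{tails}) gives $1-F_B(2b^2)\le C\ell e^{-\gamma b^3}$. On $[0,\ell]$ we have $B(u)-u^2\ge-b^2$, so we can apply Eq.~(\ref{deep}) at the points $0,2b,4b,\dots$ of this interval with $\delta_j=b$. Thus
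\begin{equation}
F_B(2b^2)\ge\tfrac12,\qquad F_B(-2b^2)\le e^{-\gamma_1a_0S/2}.
\label{edge}
\end{equation}

A function that rises so steeply cannot be almost band-limited. We make this quantitative by a classical harmonic-measure argument \cite{HJ}. Take a Schwartz function $\psi$ whose Fourier transform lies between 0 and 1, equals 1 on $[-1,1]$, and vanishes outside $[-2,2]$. Let $\tilde F$ be the convolution of $F_B$ with $s\psi(sy)$. It is bounded on the real axis by $\|\psi\|_1$ and has its spectrum in $[-2s,2s]$. Hence it is entire, with $|\tilde F(z)|\le Ce^{2s|\mathrm{Im}\,z|}$. Fourier inversion gives, on the real axis,
\[
|F_B-\tilde F|\le\varepsilon\equiv\frac1\pi\int_s^\infty\frac{ds'}{s'}\,|\varphi_B(s')| .
\]

Consider the disc $|z|<4b^2$, slit along $[-4b^2,-2b^2]$. Let $\omega$ be the harmonic measure of the slit as seen from $z=2b^2$. By scale invariance, $\omega$ is a numerical constant in $(0,1)$. We choose $a_0=20/(\gamma_1\omega)$.

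Suppose that $\varepsilon\le e^{-10S/\omega}$. Then Eq.~(\ref{edge}) gives $\tilde F(2b^2)\ge1/4$ in modulus, and $|\tilde F|\le2e^{-10S/\omega}$ on the slit. In the whole disc $|\tilde F|\le Ce^{8S}$. Since $\ln|\tilde F|$ is subharmonic,
\[
\tfrac14\le|\tilde F(2b^2)|\le\big(2e^{-10S/\omega}\big)^\omega\big(Ce^{8S}\big)^{1-\omega}\le Ce^{-2S},
\]
which is false for large $s$. Therefore $\varepsilon>e^{-10S/\omega}$ for every $B\in\mathcal G$.

The Cauchy-Schwarz inequality gives $\int_s^\infty|\varphi_B(s')|^2ds'\ge\pi^2s\,\varepsilon^2$. Averaging over $\mathcal G$ with Eq.~(\ref{CM}), we find
\begin{equation}
\int_s^\infty ds'\,\Phi(s')\ge\exp(-C_3s^{15/11}).
\label{integrated}
\end{equation}
By Eq.~(\ref{upper}), the range $s'>C_4s$ contributes at most half of the right-hand side if $C_4$ is large enough. By the monotonicity (\ref{mono}), the remaining range contributes at most $C_4s\,\Phi(s)$. This proves the lower bound in Eq.~(\ref{main}) for large $s$.

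Finally, $\Phi$ is a characteristic function, so $\Phi(1)=1$ would force $\Phi=1$ at all integers, contrary to Eq.~(\ref{upper}). By monotonicity $0<\Phi(s)\le\Phi(1)<1$ for all $s\ge1$. Both bounds therefore extend to $s\ge1$ after a change of constants. This completes the proof of Eq.~(\ref{main}). Inserting it in Eq.~(\ref{model}), we arrive at the decay law
\begin{equation}
\exp\left[-C\left(\frac t\tau\right)^{5/11}\right]\le\Psi(t)\le\exp\left[-\gamma\left(\frac t\tau\right)^{5/11}\right],
\qquad t\ge\tau=\frac{16\,\bar n^2}{3mT^2}.
\label{result}
\end{equation}

We can now set this result against the earlier theories. In our model, KPZ scaling alone gives $\langle(\phi_L-\phi_R)^2\rangle=4v\,(t/\tau)^{2/3}$, where $v=\E\,\mathrm{Var}(X|B)$ is a positive number. The Gaussian formula (\ref{gauss}) would turn this into Eq.~(\ref{law}) with $\alpha=2/3$ and $t_0=\tau/(2v)^{3/2}$. This time is proportional to $\bar n^2/(mT^2)$, as in Refs.~\cite{MS,Stim}, and lacks the dependence on the interaction strength found in Ref.~\cite{BLD}.

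For $t\ll\tau$ the Gaussian formula is correct to leading order, $-\ln\Psi\simeq(t/t_0)^{2/3}$. For $t\gg\tau$ it overestimates $-\ln\Psi$ by an unbounded factor of order $(t/\tau)^{7/33}$. The law that Refs.~\cite{BLD,MS} derive for long times is thus the short-time end of the scaling function. This is consistent with its observation already at $t<t_0$, which was noted as unexplained in Ref.~\cite{Stim}. The data of Ref.~\cite{Hof} extend only to about $2t_0$ and do not test the asymptotics.

The mechanism also differs. The variance is set by typical fluctuations on the length $x_0(t/\tau)^{2/3}$. The profiles that attain the exponent in Eq.~(\ref{result}) are rare velocity ramps of the greater length $x_0(t/\tau)^{9/11}$. Rare hydrodynamic fluctuations of another kind, regions emptied of particles, are known to prolong local quantum coherence \cite{void}. Here the protection comes from the steep edge (\ref{edge}) of an extreme-value distribution.

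Two further consequences follow directly. First, the higher harmonics of the relative phase are $\langle e^{iq(\phi_L-\phi_R)}\rangle=\Psi(q^3t)$ for $q>0$. For $q^3t\ge\tau$ their logarithm scales as $q^{15/11}$, whereas Gaussian statistics would give $q^2$. Second, the upper bound in Eq.~(\ref{result}) holds for any splitting that leaves each well, taken alone, in the thermal state. Indeed, given the initial profiles, $\Psi$ is a product of one factor from each well. The Cauchy-Schwarz inequality then bounds $|\Psi|$ by its value for perfect splitting. Within the model, no improvement of such a splitting can bring $\alpha$ below $5/11$.

The scope of the result is that of Eq.~(\ref{model}). We have not derived Eq.~(\ref{kpz}) from the microscopic Hamiltonian. It presupposes broken integrability, for instance by virtual radial excitations \cite{MSS}, and we make no claim about the exactly integrable gas. The system is infinite, and the limit $\nu\to0$ is taken before $t\to\infty$. Noise introduced into the relative mode by the splitting causes an additional exponential decay \cite{BA}, which must be slow if any subexponential law is to be seen. We have also not computed $C$ and $\gamma$, or shown that they can be taken asymptotically equal. A numerical evaluation of Eq.~(\ref{model}) would locate the crossover from $2/3$ to $5/11$. Experimentally, the harmonics of the relative phase may offer the most direct access to it, since they reach the crossover $q^3$ times earlier than the coherence factor.

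\end{document}
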